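\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\begin{trivlist}\item[\hskip\labelsep{\em\indent Proof.}]}{{\em QED}\end{trivlist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Iff}{\leftrightarrow}

\title{\bf Non-finite axiomatizability of\\ Hilbert space quantum logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkhoff and von Neumann proposed in 1936 to read the closed subspaces of a Hilbert space as the propositions of a logic. It has been a standing problem whether the laws of this logic follow from finitely many of them. Here the problem is answered in the negative. It is shown that no calculus whose axioms and inference rules involve a bounded number of variables proves exactly the tautologies of a Hilbert space of dimension at least three, finite or infinite. The rules are not assumed to be sound for individual valuations. The proof adapts the method of Ozawa's transfer principle for quantum set theory. Arbitrary projections are cut down, by lattice terms, to a domain on which they form a figure of classical plane geometry with one self-adjoint operator as parameter. This forces every correct calculus to hold in planes over certain fields in which $-1$ is a long sum of squares, and there a law of Hilbert space fails. The finite model property is shown to fail as well. For the projection lattice of a von Neumann algebra, finite axiomatizability and the finite model property are each shown to hold precisely when the algebra has only summands of types I$_1$ and I$_2$.
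\end{abstract}

\section{Introduction}

The quantum logic of Birkhoff and von Neumann \cite{BN36} is defined by its semantics. Propositions are closed subspaces of a Hilbert space $\cH$, the connectives are intersection, closed span and orthogonal complement, and a tautology is a formula whose value is always $\cH$. Classical tautologies are generated by a few axioms and rules, and it is natural to ask for such a description of the quantum ones. In its algebraic form, the question is whether the identities of the lattice $\cQ(\cH)$ of closed subspaces have a finite basis. We refer to Refs.~\cite{DG02,MP00,HW21} for the history of the axiomatization problem.

Earlier work has followed two lines. The first is the search for new laws. The orthomodular law was found to be insufficient when Day discovered the orthoarguesian law (see Ref.~\cite{MP00}). Godowski \cite{God81} obtained from the existence of states an infinite sequence of identities of strictly increasing strength. Further infinite families were found by Mayet \cite{May86,May06} and by Megill and Pavi\v{c}i\'c \cite{MP00}. These results leave the problem open, since a single valid identity of another kind might imply all the members of such a family.

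The second line concerns decision problems. In each finite dimension the first-order theory of $\cQ(\cH)$ is decidable \cite{DHMW05}, although from dimension three on it is not finitely axiomatizable \cite{Her19}. Herrmann \cite{Her10} proved that the identities common to all finite dimensions are those of any type II$_1$ factor, and that they are decidable. In infinite dimension, Fritz \cite{Fri21} proved that implications between equations are undecidable and that the first-order theory is not recursively axiomatizable. This does not settle the problem either, since a finitely based variety, such as that of groups, can have undecidable implications.

In this paper, we prove that quantum logic is not finitely axiomatizable. If $\dim\cH\ge3$, the identities of $\cQ(\cH)$ have no basis in a bounded number of variables. More strongly, no calculus with axioms and rules in a bounded number of variables has the tautologies of $\cQ(\cH)$ as its theorems. We also show that the logic lacks the finite model property. The same conclusions hold for the logic of all finite-dimensional spaces together, and for the logic of every von Neumann algebra other than a sum of algebras of types I$_1$ and I$_2$. For those remaining algebras the logic is finitely axiomatizable.

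Our countermodels are projective planes over fields in which $-1$ is a sum of squares, but only of very many. By two theorems of Pfister \cite{Pfi65,Pfi67}, a statement in few variables cannot tell such a plane from the real plane. Yet a suitable plane of this kind violates one of Godowski's laws. This already excludes a finite basis of identities. Inference rules are harder to treat, because a rule may lead from tautologies to tautologies without being valid in any Hilbert space of dimension greater than one.

Here we use the idea behind Ozawa's transfer principle \cite{Oza07} for Takeuti's quantum set theory \cite{Ta81}. Ozawa describes, by conditions on vectors, a domain on which given projections commute. After restriction to that domain the data lie in a Boolean valued universe, where classical theorems apply and real numbers are self-adjoint operators. We construct a different domain, on which the data become $3\times3$ matrices over the commutative algebra generated by one such real number. Theorems of plane geometry can then be transferred to arbitrary projections. Since our domain is given by a lattice term, the transferred statements are identities, and they bind every model of the logic. This use of terms is modelled on the projectivity of frames in modular lattices \cite{Huh72}; see Refs.~\cite{Her10,HZ16} for frames in modular quantum logic. The modular law is not available in $\cQ(\cH)$ in general, and the calculation with vectors takes its place.

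Section \ref{se:QL} fixes the notation and recalls Godowski's laws. Section \ref{se:PL} treats planes over fields and constructs the countermodels. Section \ref{se:TP} proves the Transfer Principle. Section \ref{se:AX} derives the theorems on axiomatizability and finite models, and Section \ref{se:VN} applies them to von Neumann algebras. Section \ref{se:CR} ends the paper with two remaining questions.

\section{Quantum logic}
\label{se:QL}

For a complex Hilbert space $\cH$, we write $\cQ(\cH)$ for the orthomodular lattice of its projections. A projection is identified with its range, so that $\psi\in P$ means $P\psi=\psi$. We have $P^\perp=1-P$ and, in the strong operator topology,
\begin{equation}\label{eq:meet}
P\wedge Q=\lim_{n\to\infty}(PQ)^n .
\end{equation}
The projections of a von Neumann algebra $\cM$ on $\cH$ form a subalgebra $\cP(\cM)$ of $\cQ(\cH)$.

A {\em term} is built from variables and the constants $0,1$ by $\wedge$, $\vee$ and ${}^\perp$. We use the abbreviations
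\begin{gather*}
x\to y=x^\perp\vee(x\wedge y),\qquad
x\Iff y=(x\to y)\wedge(y\to x),\\
x*y=x\wedge(x^\perp\vee y),\\
c(x,y)=(x\wedge y)\vee(x\wedge y^\perp)\vee(x^\perp\wedge y)\vee(x^\perp\wedge y^\perp).
\end{gather*}
An {\em identity} of a class $\cK$ of ortholattices is an equation between terms that holds for all assignments in all members of $\cK$. An inequality $s\le t$ is read as the equation $s\wedge t=s$. A term $t$ is a {\em tautology} of $\cK$ iff $t=1$ is an identity of $\cK$. A {\em Hilbert identity} is an identity of $\cQ(\cH)$ for every $\cH$.

We need the following standard facts about an orthomodular lattice $A$ \cite{Kal83}.

(O1) $x\Iff y=1$ if and only if $x=y$.

(O2) For $e\in A$, the interval $[0,e]$ is an orthomodular lattice with complement $x\mapsto e\wedge x^\perp$. The map $(x,y)\mapsto x\vee y$ embeds $[0,e]\times[0,e^\perp]$ in $A$.

(O3) $c(x,y)=1$ if and only if $x$ and $y$ commute, that is, $x=(x\wedge y)\vee(x\wedge y^\perp)$. If $A$ is subdirectly irreducible, only $0$ and $1$ commute with every element.

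The next proposition translates terms into conditions on vectors; compare Ref.~\cite[Proposition 2.2]{Oza07}.

\begin{Proposition}\label{th:arrow}
For any $P,Q\in\cQ(\cH)$, we have the following.

(i) $P\to Q=\{\psi\in\cH\mid P\psi\in Q\}$.

(ii) $P*Q$ is the closure of $\{P\psi\mid\psi\in Q\}$.
\end{Proposition}
\begin{Proof}
The subspace $P\to Q$ is the orthogonal sum of $P^\perp$ and $P\wedge Q$, which gives (i). By (i), a vector lies in $P\to Q^\perp$ if and only if it is orthogonal to $P\psi$ for all $\psi\in Q$. Since $P*Q=(P\to Q^\perp)^\perp$, we obtain (ii).
\end{Proof}

For $n\ge2$, let $G_n$ be the inequality
\[
(x_1\to x_2)\wedge(x_2\to x_3)\wedge\cdots\wedge(x_n\to x_1)\le x_2\to x_1 .
\]
This is a form of Godowski's law \cite{God81}.

\begin{Proposition}\label{th:godowski}
Every $G_n$ is a Hilbert identity.
\end{Proposition}
\begin{Proof}
Suppose $\psi\in P_i\to P_{i+1}$ for all $i$ modulo $n$. Then $P_i\psi\in P_{i+1}$, so that $\langle P_{i+1}\psi,P_i\psi\rangle=\langle\psi,P_i\psi\rangle=\|P_i\psi\|^2$. Hence
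\[
\|P_{i+1}\psi-P_i\psi\|^2=\|P_{i+1}\psi\|^2-\|P_i\psi\|^2 .
\]
The right-hand sides add up to zero, so all the vectors $P_i\psi$ are equal. In particular $P_2\psi\in P_1$, that is, $\psi\in P_2\to P_1$.
\end{Proof}

In the terminology of Ref.~\cite{Oza07}, a cycle of implications holding in a state makes the propositions perfectly correlated in that state.

\section{Planes over fields}
\label{se:PL}

Let $F$ be a field in which $-1$ is not a sum of two squares. Then $F$ has characteristic zero, and the standard bilinear form on $F^3$ has no isotropic vector. Hence $F^3=P\oplus P^\perp$ for each subspace $P$, and the subspaces form a modular ortholattice $L(F)$. The notation $L(F)$ will always presuppose this condition on $F$. Orthogonal projections are defined, and Proposition \ref{th:arrow} holds in $L(F)$ with the same proof and without closures. We write $[v]$ for the span of a vector $v$. The Boolean algebras with one and two elements are denoted by $\mathbf 1$ and $\mathbf 2$.

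\begin{Proposition}\label{th:planes}
The following hold.

(i) A field embedding $K\to F$ induces an embedding $L(K)\to L(F)$. Likewise, $L(\R)$ embeds in $\cQ(\C^3)$.

(ii) Every homomorphism from $L(F)$ to an ortholattice with $0\ne1$ is injective.

(iii) Let $B\in\{\mathbf 1,\mathbf 2\}$. A first-order sentence true in $L(F)\times B$ for one real closed field $F$ is true in $L(F)\times B$ for every real closed field $F$.
\end{Proposition}
\begin{Proof}
The maps in (i) are given by extension of scalars.

To prove (ii), let $h$ be a homomorphism that is not injective. By (O1), $h(P)=0$ for some one-dimensional $P$. Given a one-dimensional $Q$, choose a two-dimensional $R$ containing neither $P$ nor $Q$. Then $h(R)=h(R\vee P)=1$, and $h(Q)=h(Q\wedge R)=0$. As $Q$ was arbitrary, $h(1)=0$.

To prove (iii), represent the elements of $L(F)$ by symmetric idempotent $3\times3$ matrices. The order is given by $QP=P$ and the complement by $1-P$. Thus a sentence about $L(F)\times B$ translates, uniformly in $F$, into a sentence about $F$. By Tarski's theorem \cite{Tar51}, all real closed fields satisfy the same sentences.
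\end{Proof}

Put $a_1=[1,0,0]$, $a_2=[0,1,0]$, $a_3=[0,0,1]$ and $a_4=[1,1,1]$. For $\lambda\in F$, put
\[
p(\lambda)=(a_1,\,a_2,\,a_3,\,a_4,\,[1,\lambda,0]).
\]
The following is von Staudt's classical construction of the field operations.

\begin{Proposition}\label{th:staudt}
The following hold.

(i) If $F=\Q(\lambda)$, the entries of $p(\lambda)$ generate $L(F)$.

(ii) For every $f\in\Z[X]$ there is a term $\delta_f(x_1,\ldots,x_5)$ such that, for all $\lambda\in\R$, the value $\delta_f(p(\lambda))\in L(\R)$ is $1$ if $f(\lambda)=0$ and is $0$ otherwise.
\end{Proposition}
\begin{Proof}
Write $(r,s)$ for $[1,r,s]$. Thus $a_1=(0,0)$, $a_4=(1,1)$, and the last entry of $p(\lambda)$ is $(\lambda,0)$. Let $d=(a_1\vee a_4)\wedge(a_2\vee a_3)=[0,1,1]$. For all $r,s\in F$, we have
\begin{align*}
(r,0)&=((r,s)\vee a_3)\wedge(a_1\vee a_2),\\
(s,s)&=((s,0)\vee a_3)\wedge(a_1\vee a_4),\\
(r,s)&=((r,0)\vee a_3)\wedge((s,s)\vee a_2),\\
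(r-s,0)&=((r,s)\vee d)\wedge(a_1\vee a_2),\\
(rs,s)&=(a_1\vee(r,1))\wedge((s,s)\vee a_2),\\
(r/s,1)&=(a_1\vee(r,s))\wedge(a_4\vee a_2)\qquad(s\ne0).
\end{align*}
Hence the elements $r$ for which $(r,0)$ is generated by $p(\lambda)$ form a subfield containing $\lambda$. If $F=\Q(\lambda)$, every $(r,s)$ is therefore generated. Each two-dimensional subspace other than $a_2\vee a_3$ is the join of two such elements, and each one-dimensional subspace is the meet of two two-dimensional ones. This proves (i).

The first five formulas yield a term $\gamma_f$, independent of $\lambda$, with $\gamma_f(p(\lambda))=(f(\lambda),0)$. The value of $x_1\wedge\gamma_f$ is $a_1$ if $f(\lambda)=0$ and is $0$ otherwise. Since $a_4*a_1=a_4$ and $a_i*a_4=a_i$, the term
\[
\delta_f=\bigvee_{i=1}^3 x_i*\bigl(x_4*(x_1\wedge\gamma_f)\bigr)
\]
has the property required in (ii).
\end{Proof}

The {\em level} of a field is the least number of squares whose sum is $-1$. If there is no such number, the field is {\em formally real}, and it then embeds in a real closed field. We use two results of Pfister \cite{Pfi65,Pfi67}; see also Ref.~\cite[Chapter XI]{Lam05}.

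\begin{Theorem}[Pfister]\label{th:pfister}
Let $m\ge0$ be an integer.

(i) There is an extension field of $\R$ of level $2^m$.

(ii) In an extension field of $\R$ of transcendence degree at most $m$, every sum of squares is a sum of $2^m$ squares.
\end{Theorem}

We now construct the countermodels. The chain in the proof is the descent along great circles familiar from proofs of Gleason's theorem \cite{CKM85}. Over the reals it moves steadily away from the pole, while over our field it returns to its starting point.

\begin{Theorem}\label{th:counter}
For every $k\ge1$ there is a field $F$ with the following properties.

(i) Every subalgebra of $L(F)$ generated by $k$ elements embeds in $L(F')$ for some real closed field $F'$.

(ii) $G_n$ fails in $L(F)$ for $n=2^{3k+3}+4$.
\end{Theorem}
\begin{Proof}
Let $F_0\supseteq\R$ have level $N=2^{3k+1}$, and let $F=F_0((\varepsilon))$ be the field of formal Laurent series. A nontrivial vanishing sum of squares in $F$ gives one of the same length in $F_0$, by taking the coefficient of lowest order. Hence $F$ also has level $N$, and in particular $L(F)$ is defined.

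To prove (i), note that every element of $L(F)$ is $0$, $1$, $[v]$ or $[v]^\perp$ for a vector $v$. Thus any $k$ elements lie in the image of $L(K)$, where $K\subseteq F$ is generated over $\R$ by at most $3k$ elements. If $-1$ were a sum of squares in $K$, it would be a sum of $2^{3k}<N$ squares by Theorem \ref{th:pfister} (ii). Hence $K$ is formally real, and (i) follows from Proposition \ref{th:planes} (i).

To prove (ii), write $-1=b_1^2+\cdots+b_N^2$ in $F_0$, and put $t_j=\varepsilon b_j$ for $1\le j\le N$. We have
\[
\prod_{j=1}^N(1+t_j^2)^{-1}-1=\varepsilon^2\bigl(1+O(\varepsilon^2)\bigr).
\]
A power series with constant term $1$ is a square in characteristic zero. So the right-hand side equals $t_0^2$ for some nonzero $t_0\in F$, and
\begin{equation}\label{eq:cycle}
\prod_{j=0}^N(1+t_j^2)=1 .
\end{equation}

Let $J(r,s)=(-s,r)$ on $F^2$, let $\ell=2N+2$, and let $\tau_0,\ldots,\tau_{\ell-1}$ be the sequence $t_0,-t_0,\ldots,t_N,-t_N$. Define vectors of $F^2$ by
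\[
z_0=(1,0),\qquad z_{i+1}=z_i+\tau_iJz_i .
\]
Since $(1-tJ)(1+tJ)=1+t^2$, equation (\ref{eq:cycle}) gives $z_\ell=z_0$. In particular, no $z_i$ is zero. In $F^3=F\times F^2$, put
\[
\psi=(1,0,0),\qquad P_i=[1,z_i],\qquad Q_i=P_i\vee[0,Jz_i].
\]
We have $P_{i+1}\le Q_i$, so that $\psi\in P_{i+1}\to Q_i$. The vector $(0,Jz_i)$ is orthogonal to both $P_i$ and $\psi$. Hence $Q_i\psi=P_i\psi$, so that $\psi\in Q_i\to P_i$.

Now assign to the $2\ell=n$ variables of $G_n$ the values
\[
P_1,\ Q_0,\ P_\ell,\ Q_{\ell-1},\ P_{\ell-1},\ \ldots,\ P_2,\ Q_1 .
\]
Since $P_\ell=P_0$, the left-hand side of $G_n$ contains $\psi$. The right-hand side is $Q_0\to P_1$. It does not contain $\psi$, because $Q_0\psi=\frac12(1,1,0)$ is not in $P_1=[1,1,t_0]$.
\end{Proof}

\begin{Corollary}\label{th:basis}
Let $\Sigma$ be a set of identities, each of which either holds in $L(\R)$ and has at most $k$ variables, or holds in every $L(F)$. Then $\Sigma$ does not imply all the Hilbert identities.
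\end{Corollary}
\begin{Proof}
By Proposition \ref{th:planes} (iii), the lattice $L(F)$ of Theorem \ref{th:counter} satisfies $\Sigma$. It violates the Hilbert identity $G_n$.
\end{Proof}

\section{Transfer Principle for plane geometry}
\label{se:TP}

We define terms in four variables $y_1,\ldots,y_4$. First, put
\[
A_1=y_1,\qquad A_2=y_1^\perp\wedge y_2,\qquad A_3=(A_1\vee A_2)^\perp .
\]
For $\{i,j,k\}=\{1,2,3\}$, put
\[
N_i=A_i^\perp\wedge\bigl((A_j^\perp*y_3)\vee(A_k^\perp*y_3)\bigr).
\]
The {\em domain} is the term
\[
D=y_3\wedge\bigwedge_{i=1}^3(A_i^\perp\to N_i^\perp).
\]
Finally, put
\begin{gather*}
B_i=A_i*D\quad(i=1,2,3),\qquad B_4=D,\qquad E=B_1\vee B_2\vee B_3,\\
B_5=(B_1\vee B_2)*\Bigl((B_1\vee y_4)*\bigl((B_1\vee B_2)*D\bigr)\Bigr).
\end{gather*}
Once an assignment has been fixed, the same letters denote the values of these terms.

\begin{Proposition}\label{th:domain}
For any assignment $Y_1,\ldots,Y_4\in\cQ(\cH)$, there are an isometry $W$ from $D\oplus D\oplus D=\C^3\otimes D$ onto $E$ and a bounded self-adjoint operator $T$ on $D$ such that
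\[
B_i=W(a_i\otimes D)\quad(i=1,\ldots,4),\qquad
B_5=\{W(\xi,T\xi,0)\mid\xi\in D\}.
\]
\end{Proposition}
\begin{Proof}
The projections $A_1,A_2,A_3$ are mutually orthogonal with sum $1$. Let $\psi\in D$, put $\psi_i=A_i\psi$, and let $\{i,j,k\}=\{1,2,3\}$. Since $\psi\in Y_3$, Proposition \ref{th:arrow} (ii) gives
\[
\psi_i+\psi_j\in A_k^\perp*Y_3,\qquad \psi_i+\psi_k\in A_j^\perp*Y_3 .
\]
Taking the difference, we obtain $\psi_j-\psi_k\in N_i$. On the other hand, Proposition \ref{th:arrow} (i) gives $\psi_j+\psi_k=A_i^\perp\psi\in N_i^\perp$. Therefore
\[
\|\psi_j\|^2-\|\psi_k\|^2=\langle\psi_j+\psi_k,\psi_j-\psi_k\rangle=0 .
\]
It follows that the maps $V_i=\sqrt3\,A_i|_D$ are isometries. Their ranges are closed and mutually orthogonal, and they equal $B_1,B_2,B_3$. Put
\[
W(\xi_1,\xi_2,\xi_3)=V_1\xi_1+V_2\xi_2+V_3\xi_3 .
\]
This is an isometry onto $E$, and $W(\xi,\xi,\xi)=\sqrt3\,\xi$. The formulas for $B_1,\ldots,B_4$ follow.

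We also have $(B_1\vee B_2)*D=\{V_1\xi+V_2\xi\mid\xi\in D\}$. Let $R=B_1\vee Y_4$ and $T=V_2^*RV_2$. Since $R\ge B_1$, we have $RV_1=V_1$ and $B_1RV_2=0$. Hence
\[
(B_1+B_2)R(V_1\xi+V_2\xi)=V_1\xi+V_2T\xi=W(\xi,T\xi,0).
\]
By Proposition \ref{th:arrow} (ii), $B_5$ is the closure of the set of these vectors. This set is already closed, since $T$ is bounded.
\end{Proof}

For a term $t(x_1,\ldots,x_5)$, we define its {\em restriction} $t^\sharp(y_1,\ldots,y_4)$ by the rules
\begin{gather*}
x_i^\sharp=B_i,\qquad 0^\sharp=0,\qquad 1^\sharp=E,\qquad
(t^\perp)^\sharp=E\wedge(t^\sharp)^\perp,\\
(s\wedge t)^\sharp=s^\sharp\wedge t^\sharp,\qquad
(s\vee t)^\sharp=s^\sharp\vee t^\sharp .
\end{gather*}
In $\cQ(\cH)$, the value of $t^\sharp$ is thus $t(B_1,\ldots,B_5)$ computed in the interval $[0,E]$.

\begin{Theorem}[Transfer Principle]\label{th:transfer}
Let $s$ and $t$ be terms in $x_1,\ldots,x_5$.

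(i) If $s(p(\lambda))=t(p(\lambda))$ in $L(\R)$ for all $\lambda\in\R$, then $s^\sharp=t^\sharp$ is a Hilbert identity.

(ii) For every $\alpha\in[0,1]$ there is an assignment in $L(\R)$ under which $t^\sharp$ takes the value $t(p(\alpha))$.
\end{Theorem}
\begin{Proof}
To prove (i), fix an assignment in $\cQ(\cH)$, and take $W$ and $T$ from Proposition \ref{th:domain}. If $D=0$, both sides are $0$. Otherwise, for a bounded Borel function $q:\R\to M_3(\C)$, let $q(T)$ be the operator matrix $(q_{ij}(T))$ on $D\oplus D\oplus D$. By the spectral theorem, $q\mapsto q(T)$ is a unital $*$-homomorphism that takes bounded pointwise convergent sequences to strongly convergent ones.

By (\ref{eq:meet}), the Borel functions from $\R$ to $\cQ(\C^3)$ form an ortholattice under pointwise operations. By (\ref{eq:meet}) again, the map
\[
\Phi(q)=Wq(T)W^*
\]
is a homomorphism from this ortholattice to $[0,E]$. It sends the constant function $a_i$ to $B_i$ for $i\le4$. The projection onto $[1,\lambda,0]$ is
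\[
q(\lambda)=\frac1{1+\lambda^2}
\begin{pmatrix}1&\lambda&0\\ \lambda&\lambda^2&0\\0&0&0\end{pmatrix},
\]
and the range of $q(T)$ is $\{(\xi,T\xi,0)\mid\xi\in D\}$. Hence $\Phi$ sends this function to $B_5$. Consequently, $\Phi$ sends $\lambda\mapsto t(p(\lambda))$ to the value of $t^\sharp$, and likewise for $s$. This proves (i).

To prove (ii), take
\[
Y_1=a_1,\quad Y_2=a_2,\quad Y_3=a_4,\quad Y_4=[0,\sqrt\alpha,\sqrt{1-\alpha}\,].
\]
Let $v_1,v_2,v_3$ be the standard basis. Then $A_i=a_i$, $A_j^\perp*Y_3=[v_i+v_k]$ and $N_i=[v_j-v_k]$. Hence $D=a_4$, $B_i=a_i$ for $i\le4$, and $E=1$. The vector $(1,1,0)$ is sent by $B_1\vee Y_4$ to $(1,\alpha,\sqrt{\alpha(1-\alpha)})$, so that $B_5=[1,\alpha,0]$. Thus $(B_1,\ldots,B_5)=p(\alpha)$.
\end{Proof}

The operator $T$ is a real number of the Boolean valued universe over its spectral projections \cite{Ta78,Oza07}. The proof evaluates $t$ in the classical plane of that universe, at the figure $p(T)$.

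We say that a class $\cK$ of ortholattices is {\em of Hilbert type} iff every Hilbert identity holds in $\cK$ and every identity of $\cK$ holds in $L(\R)$. This property depends only on the identities of $\cK$. No representation of the members of $\cK$ on a Hilbert space is assumed. The Transfer Principle shows that such a class must nevertheless contain many planes.

\begin{Theorem}\label{th:embedding}
Let $\cK$ be of Hilbert type, and let $K\subseteq\R$ be a finite extension of $\Q$. Then $L(K)$ or $L(K)\times\mathbf 2$ embeds in a member of $\cK$.
\end{Theorem}
\begin{Proof}
Write $K=\Q(\alpha)$ with $\alpha\in[0,1]$, and let $f\in\Z[X]$ be irreducible over $\Q$ with $f(\alpha)=0$. By Proposition \ref{th:staudt} (i), for each $u\in L(K)$ we can choose a term $t_u$ with $t_u(p(\alpha))=u$. Put
\[
h_u=(\delta_f\wedge t_u)^\sharp .
\]

Let $\lambda\in\R$. If $f(\lambda)\ne0$, all the terms $\delta_f\wedge t_u$ vanish at $p(\lambda)$. If $f(\lambda)=0$, the field embedding $\alpha\mapsto\lambda$ induces an embedding $\sigma:L(K)\to L(\R)$ taking $p(\alpha)$ to $p(\lambda)$. The value of $\delta_f\wedge t_u$ at $p(\lambda)$ is then $\sigma(u)$. In both cases the equations
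\begin{align*}
\delta_f\wedge t_{u\wedge v}&=(\delta_f\wedge t_u)\wedge(\delta_f\wedge t_v),\\
\delta_f\wedge t_{u^\perp}&=(\delta_f\wedge t_1)\wedge(\delta_f\wedge t_u)^\perp
\end{align*}
hold at $p(\lambda)$. We have $h_1\le E$ in $\cQ(\cH)$, so Theorem \ref{th:transfer} (i) shows that
\begin{equation}\label{eq:hom}
h_{u\wedge v}=h_u\wedge h_v,\qquad h_{u^\perp}=h_1\wedge h_u^\perp\qquad(u,v\in L(K))
\end{equation}
are Hilbert identities. Hence they hold in $\cK$.

By Theorem \ref{th:transfer} (ii), the equation $h_1=0$ fails in $L(\R)$. So there are $A\in\cK$ and an assignment $b$ in $A$ with $e=h_1(b)\ne0$. The lattice $A$ is orthomodular, as the orthomodular law is a Hilbert identity. By (\ref{eq:hom}), the map $u\mapsto h_u(b)$ is a homomorphism from $L(K)$ to $[0,e]$. It is injective by Proposition \ref{th:planes} (ii). If $e=1$, it embeds $L(K)$ in $A$. If $e\ne1$, then $\mathbf 2$ embeds in $[0,e^\perp]$, and $L(K)\times\mathbf 2$ embeds in $A$ by (O2).
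\end{Proof}

\section{Axiomatizability of quantum logic}
\label{se:AX}

A {\em universal sentence} is the universal closure of a Boolean combination of equations between terms. Such a sentence passes to subalgebras. If it has at most $k$ variables, it holds in an algebra as soon as it holds in every subalgebra generated by $k$ elements.

\begin{Theorem}\label{th:universal}
Let $k\ge1$, and let $\Sigma$ be a set of universal sentences, each with at most $k$ variables. Then the class of ortholattices satisfying $\Sigma$ is not of Hilbert type.
\end{Theorem}
\begin{Proof}
Suppose that it is. Let $K_1\subseteq K_2\subseteq\cdots$ be finite extensions of $\Q$ whose union $K_\infty$ is the field of real algebraic numbers. By Theorem \ref{th:embedding}, for each $m$ the sentences of $\Sigma$ all hold in $L(K_m)\times B$ for some $B\in\{\mathbf 1,\mathbf 2\}$. Fix a $B$ that occurs for infinitely many $m$. Any finitely many elements of $L(K_\infty)\times B$ lie in $L(K_m)\times B$ for one of these $m$. Hence $\Sigma$ holds in $L(K_\infty)\times B$.

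The field $K_\infty$ is real closed. By Proposition \ref{th:planes} (iii), $\Sigma$ holds in $L(F')\times B$ for every real closed field $F'$. Let $F$ be the field of Theorem \ref{th:counter}. Every subalgebra of $L(F)\times B$ generated by $k$ elements embeds in some such $L(F')\times B$, so $L(F)\times B$ satisfies $\Sigma$. But it violates the Hilbert identity $G_n$, a contradiction.
\end{Proof}

A {\em rule} is an expression $t_1,\ldots,t_m\,/\,t$, where $m\ge0$ and $t_1,\ldots,t_m,t$ are terms. Axioms are the rules with $m=0$. A {\em calculus} is a set of rules. Its {\em theorems} form the least set of terms closed under all substitution instances of its rules. A calculus is {\em bounded} iff there is a $k$ such that each of its rules involves at most $k$ variables. Every finite calculus is bounded.

A calculus with the right theorems may contain unsound rules. For example, the rule $c(x,y)^\perp\,/\,0$ preserves the tautologies of $\cQ(\cH)$, since every instance of its premise takes the value $0$ when the variables are set to $0$. It fails for two lines of $\C^2$ in general position. The next theorem allows all rules of this kind.

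\begin{Theorem}[Non-Axiomatizability Theorem]\label{th:calculus}
Let $\cK$ be of Hilbert type. No bounded calculus has the tautologies of $\cK$ as its set of theorems.
\end{Theorem}
\begin{Proof}
Suppose that there is such a calculus. Let $\Sigma$ consist of the orthomodular law and, for each rule $t_1,\ldots,t_m\,/\,t$, the universal sentence stating that $t_1=\cdots=t_m=1$ implies $t=1$. Let $\cK'$ be the class of ortholattices satisfying $\Sigma$. We show that $\cK$ and $\cK'$ have the same identities, which contradicts Theorem \ref{th:universal}.

By induction on derivations, every theorem is a tautology of $\cK'$. If $s=t$ is an identity of $\cK$, then $s\Iff t$ is a theorem, so $s=t$ holds in $\cK'$ by (O1).

Conversely, let $A$ be the algebra of all terms modulo the identities of $\cK$. It is an orthomodular lattice. An assignment in $A$ is represented by a substitution, and a term takes the value $1$ exactly when its instance under that substitution is a tautology of $\cK$. These tautologies are closed under the instances of the rules, so $A\in\cK'$. Every identity of $\cK'$ thus holds in $A$. Evaluating it at the classes of the variables shows that it is an identity of $\cK$.
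\end{Proof}

A class $\cK$ has the {\em finite model property} iff every equation that fails in $\cK$ fails in some finite ortholattice satisfying the identities of $\cK$.

\begin{Theorem}\label{th:fmp}
No class of Hilbert type has the finite model property.
\end{Theorem}
\begin{Proof}
If $\cK$ had this property, the finite ortholattices satisfying its identities would form a class of Hilbert type. By Theorem \ref{th:embedding}, one of them would contain $L(\Q)$ or $L(\Q)\times\mathbf 2$. Both are infinite.
\end{Proof}

\section{Applications to von Neumann algebras}
\label{se:VN}

We first treat dimension two. The next result is known, and we include a proof for completeness.

\begin{Proposition}\label{th:two}
The identities of $\cQ(\C^2)$ follow from the ortholattice axioms, the modular law, and $c(c(x,y),z)=1$. Moreover, $\cQ(\C^2)$ has the finite model property.
\end{Proposition}
\begin{Proof}
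These laws hold in $\cQ(\C^2)$, where $c$ takes only the values $0$ and $1$. Let $A$ be a subdirectly irreducible algebra satisfying them. By (O3), $c$ takes only the values $0$ and $1$ in $A$.

Suppose $0<x<y<1$ in $A$. By (O3) there is a $z$ with $c(x,z)=0$. Then $x^\perp\wedge z=x^\perp\wedge z^\perp=0$, and in particular $x\vee z=1$. Since $0\ne y^\perp\le x^\perp$, the elements $y^\perp$ and $z$ do not commute. Hence $c(y,z)=0$ and $y\wedge z=0$. The modular law gives
\[
y=y\wedge(x\vee z)=x\vee(y\wedge z)=x,
\]
a contradiction.

Thus a finitely generated subalgebra of $A$ consists of $0$, $1$, the generators and their complements, and it embeds in $\cQ(\C^2)$. So $A$ satisfies the identities of $\cQ(\C^2)$, and the first assertion follows from the subdirect representation theorem. The second holds because finitely generated subalgebras of $\cQ(\C^2)$ are finite.
\end{Proof}

\begin{Theorem}\label{th:main}
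Let $\cK$ be the class of projection lattices of a nonempty class of nonzero von Neumann algebras. Then the following are equivalent.

(i) The identities of $\cK$ have a finite basis.

(ii) The identities of $\cK$ are the equational consequences of the ortholattice axioms and a set of universal sentences in a bounded number of variables.

(iii) The tautologies of $\cK$ are the theorems of a finite calculus.

(iv) The tautologies of $\cK$ are the theorems of a bounded calculus.

(v) $\cK$ has the finite model property.

(vi) Each of the algebras is the direct sum of an abelian algebra and an algebra of type I$_2$, either of which may be absent.
\end{Theorem}
\begin{Proof}
Suppose that (vi) fails for an algebra $\cM$. By the type decomposition \cite[Chapter V]{Tak79}, $\cM$ has three mutually orthogonal, equivalent, nonzero projections. Their sum $e$ is the unit of a $*$-subalgebra isomorphic to $M_3(\C)$. By (\ref{eq:meet}), $\cQ(\C^3)$ embeds in the interval $[0,e]$ of $\cP(\cM)$. By (O2), this interval is a homomorphic image of a subalgebra of $\cP(\cM)$. So every identity of $\cK$ holds in $L(\R)$. All Hilbert identities hold in $\cK$, and hence $\cK$ is of Hilbert type. By Theorems \ref{th:universal}, \ref{th:calculus} and \ref{th:fmp}, each of (i)--(v) fails.

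Suppose that (vi) holds. If all the algebras are abelian, the identities of $\cK$ are those of $\mathbf 2$, so (i) and (v) hold. Otherwise, recall that an algebra of type I$_2$ has the form $M_2(L^\infty(X,\mu))$. By (\ref{eq:meet}), its projection lattice is a quotient of the ortholattice of measurable functions $X\to\cQ(\C^2)$ with pointwise operations. It also contains $\cQ(\C^2)$ as the constant functions. Hence the identities of $\cK$ are those of $\cQ(\C^2)$, and (i) and (v) follow from Proposition \ref{th:two}.

Clearly (i) implies (ii), and (iii) implies (iv). It remains to derive (iii) from (i). Take as axioms $x\Iff x$ and $s\Iff t$ for each equation $s=t$ of a finite basis. Take as rules the symmetry and transitivity of $\Iff$, its compatibility with $\wedge$, $\vee$ and ${}^\perp$, and $x\Iff1\,/\,x$. By (O1), every theorem is a tautology. By the completeness of equational logic, $t\Iff1$ is a theorem for every tautology $t$, and then so is $t$.
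\end{Proof}

\begin{Corollary}
Conditions (i)--(v) of Theorem \ref{th:main} all fail in each of the following cases.

(a) $\cK=\{\cQ(\cH)\}$, where $\cH$ has finite or infinite dimension at least three.

(b) $\cK=\{\cQ(\C^n)\mid n\ge1\}$.

(c) $\cK=\{\cP(\cM)\}$, where $\cM$ is of type II or type III.
\end{Corollary}

The same is true for a real or quaternionic Hilbert space of dimension at least three. Its lattice of closed subspaces embeds in that of a complex space, by complexification or by restriction of scalars, and $L(\R)$ embeds in one of its intervals. It is therefore of Hilbert type.

\section{Concluding Remarks}
\label{se:CR}

The obstruction found here is the positivity of the inner product. Godowski's law for a cycle of length $n$ rests on the fact that a sum of $n$ squared norms vanishes only if each term does. Theorem \ref{th:counter} shows that laws in $k$ variables cannot secure this once $n$ is exponentially large in $k$. The obstruction does not come from undecidability, since it is already present in $\cQ(\C^3)$, whose first-order theory is decidable. Accordingly, our results do not exclude infinite schemes of axioms in an unbounded number of variables.

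Two questions remain. First, our countermodels violate Godowski's laws. They therefore do not tell whether the known infinite families of Refs.~\cite{God81,May86,May06,MP00}, together with finitely many further identities, give all the Hilbert identities. Second, our rules are closed under substitution, as is usual in propositional logic. A rule with a side condition, requiring some variable to be new, could express that a space may be enlarged by further orthogonal copies of itself. In the enlarged space a long sum of squared norms becomes a single squared norm. It would be interesting to know whether finitely many rules of this more liberal kind can generate the tautologies of infinite-dimensional Hilbert space.

\end{document}
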